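\documentclass[aps,onecolumn,superscriptaddress]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Brownian excursion of a given area: exact asymptotics of the position distribution and the rounding of its dynamical phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The area $A$ under a Brownian excursion follows the Airy distribution. The position distribution of an excursion with prescribed $A$ has been known in two limits. At large $A$, geometrical optics gives its logarithm, which has two third-order singularities. At small $A$, its typical part is the Ferrari--Spohn distribution. Here we determine the density itself in both limits, at all positions, with a relative error that vanishes uniformly. At large $A$ both singularities are rounded, over a relative width $A^{-2/3}$, by a single function built from the Fourier transform of $1/\Ai$. Beyond them the density contains a factor $\exp(-cA^{2/3})$ that geometrical optics misses. At small $A$ the Ferrari--Spohn law breaks down at heights of order $A^{1/3}$. A new large deviation function, determined by a cubic equation, connects it to the far tail. The proofs combine log-concavity with a uniform estimate for Brownian motion near a parabola.
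\end{abstract}

\maketitle

A Brownian excursion is a Brownian path that leaves the origin and first returns to it after a prescribed time. The area under it has the Airy distribution (AD) \cite{Darling,Louchard,Takacs}. The same law governs path lengths in random trees, the cost of hashing \cite{FL} and the maximal height of a fluctuating interface \cite{MC}. Much less is known about the excursion itself once its area is fixed.

Agranov \textit{et al.} \cite{Agranov} measured the AD with colloidal particles and studied the position distribution at fixed area. At large area they calculated its logarithm by the optimal fluctuation method (OFM), or geometrical optics, and found two dynamical phase transitions of third order. They noted that these must be smoothed at finite area, but did not determine how. At small area they used the Donsker--Varadhan (DV) formalism to show that typical positions follow the Ferrari--Spohn (FS) distribution \cite{FS}. Larger deviations at small area were left open.

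The conditioned process had been constructed by Zambotti \cite{Zambotti}, and the joint density of area and position is known to be smooth \cite{CP}. Meerson \cite{Meerson} extended the OFM analysis to the area on a subinterval. Smith and Meerson \cite{SM} had met similar transitions for an excursion above a moving wall, and traced them to space-time shadows. These treatments of the transitions stop at exponential order. Sharp asymptotics were recently proved for Brownian motion with a small time-averaged confining potential \cite{Schmidt}, and for a different transition, in the occupation time of a drifted Brownian motion \cite{BSS}. They do not describe the transitions or the tails considered here.

In this paper we find the joint density of position and area, with its pre-exponential factor, whenever the area is small, the area is large, or the position is large. The results are Theorems 1 and 2 below, and their proofs are in the Appendices. They give the scaling function that rounds the transitions, and they show that the DV and OFM mechanisms act together over a wide region.

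Consider an excursion of duration $T$ of the process $\dot x=\sqrt{D_0}\,\xi(t)$, where $\xi$ is unit white noise. We measure time in units of $T$ and length in units of $\sqrt{D_0T}$, so that $A=\int_0^1x\,dt$ is the parameter $\tilde A$ of Ref.~\cite{Agranov}. The observation time $t$ is fixed, and by symmetry we take $0<t\le1/2$. It divides the path into two \emph{arms}, of durations $t_1=t$ and $t_2=1-t$. Let $\mathcal P(X,A)$ be the joint density of $x(t)=X$ and $A$, and let $P(A)$ be the AD. Our object is
\begin{equation}
p_A(X,t)=\mathcal P(X,A)/P(A).
\end{equation}
We write $z=X/A$ and $m=t_1^3+t_2^3$. The zeros of the Airy function are $-\alpha_k$, and $\alpha=\alpha_1=2.338\dots$. The sign $\sim$ always means that the ratio of the two sides tends to $1$. The tails of the AD are \cite{Takacs,JL}
\begin{equation}\label{tails}
P(A)\sim\frac{8\alpha^{9/2}}{81A^5}\,e^{-2\alpha^3/(27A^2)}\quad(A\to0),\qquad
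P(A)\sim\frac{72\sqrt6}{\sqrt\pi}\,A^2e^{-6A^2}\quad(A\to\infty).
\end{equation}

We begin with large areas, and first rewrite the optimal paths of Ref.~\cite{Agranov} in a form common to all phases. Each arm is a parabola with $\ddot x=\mu$, where $\mu$ is the Lagrange multiplier of the area. The parabola that reaches $X$ in time $t_i$ leaves the origin with slope
\begin{equation}\label{v}
v_i=\frac{X}{t_i}-\frac{\mu t_i}{2}.
\end{equation}
If $v_i\ge0$ we call the arm \emph{lit}, and its flight time is $\tau_i=t_i$. If $v_i<0$ the arm is \emph{shadowed}. It then rests at the origin and takes off tangentially, with flight time $\tau_i=\sqrt{2X/\mu}<t_i$. The area and the action are
\begin{equation}\label{AS}
A=\sum_{i=1,2}\left(\frac{X\tau_i}{2}-\frac{\mu\tau_i^3}{12}\right),\qquad
S=\sum_{i=1,2}\left(\frac{X^2}{2\tau_i}+\frac{\mu^2\tau_i^3}{24}\right).
\end{equation}
The first equation determines $\mu$ uniquely. The transitions occur at
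\begin{equation}
z_1=\frac{6t_2^2}{3t_2-1},\qquad z_2=\frac{3}{2t_1}.
\end{equation}
For $z\le z_1$ both arms are lit, and
\begin{equation}\label{sub}
\mu=\frac{6(X-2A)}{m},\qquad v_i=\frac{6t_i^2-(3t_i-1)z}{t_im}\,A,\qquad
S-6A^2=\frac{(X-6At_1t_2)^2}{2t_1t_2m}.
\end{equation}
For $z_1<z<z_2$ only the long arm is shadowed, and
\begin{equation}\label{inter}
\frac1z=\frac{t_1}{2}+\frac{\tau_2}{3}-\frac{t_1^3}{6\tau_2^2},\qquad \mu=\frac{2X}{\tau_2^2}.
\end{equation}
For $z>z_2$ both arms are shadowed, $\tau_1=\tau_2=3/(2z)$ and $S=8X^3/(9A)$. At $t=1/2$ the two transitions merge at $z=3$. The OFM prediction is $-\ln p_A\approx S-6A^2$.

To go beyond it we need the functions
\begin{equation}\label{F}
\Phi(\zeta)=\frac1{2\pi}\int_{-\infty}^{\infty}\frac{e^{i\zeta w}}{\Ai(iw)}\,dw,\qquad
F(\sigma)=\frac12\,e^{\sigma^3/3}\,\Phi(-\sigma).
\end{equation}
Up to rescaling, $\Phi$ is the function that Groeneboom introduced for the maximum of Brownian motion minus a parabola \cite{Groeneboom}. Its counterpart for waves is Fock's function, which describes the passage from light to shadow on a convex body \cite{Fock}. The function $F$ is entire, and it is positive on the real axis, with
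\begin{equation}\label{Fasym}
F(\sigma)\sim\sigma\quad(\sigma\to+\infty),\qquad
F(\sigma)\sim\frac{e^{\sigma^3/3+\alpha\sigma}}{2\Ai'(-\alpha)}\quad(\sigma\to-\infty).
\end{equation}
Put $\Psi(\sigma)=F(\sigma)$ for $\sigma\ge0$ and $\Psi(\sigma)=\Phi(-\sigma)/2$ for $\sigma\le0$. For $\mu>0$ put $\ell=(2\mu)^{1/3}$. We assign to each arm the amplitude
\begin{equation}\label{b}
b_i=\begin{cases}v_i\left(1-e^{-2Xv_i}\right),&\mu\le0,\\[2pt] \ell\,\Psi(\sigma_i),&\mu>0,\end{cases}
\qquad\text{where}\qquad
\sigma_i=\begin{cases}v_i/\ell,&v_i\ge0,\\[2pt] -\ell^2(t_i-\tau_i)/2,&v_i<0.\end{cases}
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \textit{Fix any $z_{\max}<\infty$. As $A\to\infty$, uniformly in $0<z\le z_{\max}$,}
\begin{equation}\label{thm1}
p_A(X,t)\sim\frac{b_1b_2}{36A^2}\,
\frac{e^{-(S-6A^2)}}{\sqrt{2\pi\tau_1\tau_2(\tau_1^3+\tau_2^3)}}.
\end{equation}
\textit{In a window $z-z_1=O(A^{-2/3})$ or $z-z_2=O(A^{-2/3})$, Eq.~\eqref{thm1} also holds if, for each arm that changes type there, one keeps $\tau_i=t_i$ on both sides of the transition, in Eq.~\eqref{AS} as well, and uses $b_i=\ell F(v_i/\ell)$.}
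\medskip

Equation~\eqref{thm1} covers all three phases, both transitions and the boundary layer $X=O(1/A)$ at the origin. To see what it says, let $p_G(X)$ be the Gaussian density with mean $6At_1t_2$ and variance $t_1t_2m$. For fixed $0<z<z_1$,
\begin{equation}\label{phaseI}
p_A\sim\frac{v_1v_2}{36A^2}\,p_G,\qquad\text{which at $t=1/2$ is}\qquad p_A\sim\frac49(3-z)^2p_G.
\end{equation}
Thus the wall is felt throughout the subcritical phase, although the optimal path ignores it. The prefactor vanishes as the transition is approached. For fixed $z>z_2$, Eqs.~\eqref{Fasym}--\eqref{thm1} give
\begin{equation}\label{phaseIII}
p_A\sim\frac{6^{1/6}\,z^{9/2}A^{-4/3}}{729\sqrt\pi\,\Ai'(-\alpha)^2}
\exp\left[-\left(\frac89z^3-6\right)A^2-\alpha\left(\frac{32}{81}\right)^{1/3}z(z-3)A^{2/3}\right].
\end{equation}
The OFM captures only the first term in the exponent. The second term is the DV ground-state energy $\alpha\ell^2/2$ multiplied by the time that the optimal path spends at the origin. A term of the same kind appears in the intermediate phase, from the long arm alone.

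The second part of Theorem 1 describes the rounding. At $t=1/2$, uniformly for bounded $\sigma$,
\begin{equation}\label{crit}
p_A(X,1/2)\sim\left(\frac29\right)^{2/3}A^{-4/3}\,F(\sigma)^2\,p_G(X),\qquad
\sigma=\left(\frac43\right)^{1/3}A^{2/3}(3-z).
\end{equation}
The transition therefore has width $A^{-2/3}$ in $z$, and the singular part of $\ln p_A$ is replaced by the analytic function $2\ln F(\sigma)$. At large positive $\sigma$, Eq.~\eqref{crit} matches Eq.~\eqref{phaseI}. At large negative $\sigma$ it matches Eq.~\eqref{phaseIII}, including the constant. In particular, it produces the term $2\sigma^3/3=-(8/9)(z-3)^3A^2$, which is exactly the third-order singularity of Ref.~\cite{Agranov}.

For $t<1/2$ each transition carries one factor of $F$. Near $z_1$,
\begin{equation}\label{crit1}
p_A\sim\frac{v_1}{36A^2}\left(\frac{24A}{3t_2-1}\right)^{1/3}F(\sigma)\,p_G,\qquad
\sigma=\frac{(3t_2-1)^{4/3}}{24^{1/3}\,t_2m}\,A^{2/3}(z_1-z),
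\end{equation}
with $v_1$ from Eq.~\eqref{sub}. Near $z_2$ one continues the intermediate solution \eqref{inter} and uses $b_1\sim\ell F(\sigma)$, where $\sigma=(4/3)^{1/3}A^{2/3}(z_2-z)$ for every $t$.

We now turn to small areas and to very large positions. Here both arms are deep in the shadow, and the DV energy must be included in the equation for the multiplier. Let $\ell$ be the unique positive root of
\begin{equation}\label{saddle}
\tfrac32A\ell^3=\alpha\ell^2+2(\ell X)^{3/2}.
\end{equation}
Equivalently, $\ell=\ell_0\rho^2$, where
\begin{equation}\label{rho}
\ell_0=\frac{2\alpha}{3A},\qquad \rho^3-\rho=\left(\frac{6AX^3}{\alpha^3}\right)^{1/2},\qquad\rho>1.
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \textit{With this $\ell$,}
\begin{equation}\label{thm2}
\mathcal P(X,A)\sim\frac{3\ell^7}{4\sqrt{\alpha\ell^2+3(\ell X)^{3/2}}}\,
\frac{\Ai^2(\ell X-\alpha)}{\Ai'(-\alpha)^2}\,e^{(A\ell^3-\alpha\ell^2)/2}
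\end{equation}
\textit{in each of two limits: (i) as $A\to0$, uniformly in all $X>0$; (ii) as $X\to\infty$, uniformly in all $A$ such that $z\ge(1+\delta)z_2$, for any fixed $\delta>0$.}
\medskip

The ranges of the two theorems overlap. Together they cover all $X>0$ as $A\to0$ or $A\to\infty$, and all $A>0$ as $X\to\infty$. At small area, dividing Eq.~\eqref{thm2} by Eq.~\eqref{tails} gives
\begin{equation}\label{small}
p_A(X,t)\sim\ell_0\rho^{12}\sqrt{\frac{2}{3\rho^2-1}}\;
\frac{\Ai^2(\ell_0\rho^2X-\alpha)}{\Ai'(-\alpha)^2}\,
\exp\left[\frac{2\alpha^3}{27A^2}(\rho^2-1)^2(2\rho^2+1)\right].
\end{equation}
Setting $\rho=1$ yields the FS density $p_{FS}(X)=\ell_0\Ai^2(\ell_0X-\alpha)/\Ai'(-\alpha)^2$ found in Ref.~\cite{Agranov} for typical positions $X=O(A)$. Equation~\eqref{small} shows how far this law extends:
\begin{equation}\label{FSrange}
p_A(X,t)\sim p_{FS}(X)\,\exp\left(-\frac{4X^3}{3A}\right),\qquad X=O(A^{1/3}).
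\end{equation}
The FS law is thus accurate for $X\ll A^{1/3}$ and fails on the scale $A^{1/3}$. On the much larger scale $X=\chi A^{-1/3}$, with $\chi>0$ fixed, a new large deviation function appears:
\begin{equation}\label{ldf}
\lim_{A\to0}\left(-A^2\ln p_A\right)=\frac{2\alpha^3}{27}\left(2\rho^6-\rho^4-1\right),\qquad
\rho^3-\rho=\left(\frac{6\chi^3}{\alpha^3}\right)^{1/2}.
\end{equation}
At small $\chi$ it reproduces the FS tail $(4/3)(\ell_0X)^{3/2}$. At large $\chi$ it reproduces the supercritical OFM action $8X^3/(9A)$. It is analytic for all $\chi>0$, so no transition separates these tails. The two terms on the right of Eq.~\eqref{saddle} suggest a simple picture. A fraction $\rho^{-2}$ of the area lies in a stationary background of DV type, and the rest lies in a narrow spike of OFM type that reaches the height $X$.

To summarize, we have obtained the position distribution of an excursion with a very large or a very small area, at every position and with a vanishing relative error. We have not estimated the rate at which this error vanishes, and the observation time was kept away from $0$ and $1$. The function $F$ enters only through the grazing contact of a parabola with the wall. We therefore expect, but have not shown, that it also rounds the generic third-order transitions of Refs.~\cite{Meerson,SM}.

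\appendix

\section{Laplace transform and log-concavity}\label{A}

We use standard facts about Bessel bridges \cite{RY}. Let $q_t(X)=X(2\pi t^3)^{-1/2}e^{-X^2/(2t)}$ be the first-passage density from $X$ to the origin. The density of $x(t)$ is $2\sqrt{2\pi}\,q_{t_1}(X)q_{t_2}(X)$. Given $x(t)=X$, the two arms are independent three-dimensional Bessel bridges between $0$ and $X$. For such a bridge $R$ of duration $t$, and any real $\mu$, define
\begin{equation}\label{Kdef}
K(X,t;\mu)=q_t(X)\av{\exp\left[-\mu\int_0^tR(s)\,ds\right]}.
\end{equation}
Then
\begin{equation}\label{Z}
Z(\mu)\equiv\int_0^\infty e^{-\mu A}\,\mathcal P(X,A)\,dA=2\sqrt{2\pi}\,K(X,t_1;\mu)K(X,t_2;\mu).
\end{equation}
The bridge $R$ is the weak limit, as $\epsilon\to0$, of a Brownian bridge from $\epsilon$ to $X$ conditioned to stay positive. The conditioned bridges are moduli of three-dimensional Brownian bridges with a random final direction. Their maxima therefore have uniformly Gaussian tails, and the averages in Eq.~\eqref{Kdef} converge for both signs of $\mu$.

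For every $X$, the function $A\mapsto\mathcal P(X,A)$ is log-concave. Indeed, a Brownian bridge sampled on a dyadic grid, and conditioned to be positive there, has a log-concave density. By Pr\'ekopa's theorem \cite{Prekopa}, the Riemann sum for its area has a log-concave law. Log-concavity of laws is preserved by weak limits and by convolution, and a non-degenerate log-concave law on the line has a log-concave density \cite{Borell}. It remains to refine the grid, send $\epsilon\to0$ and add the two arms. We always use the version of $\mathcal P$ given by this density.

Log-concavity lets us justify the saddle-point formula using real $\mu$ only. The idea of using it to turn a central limit theorem into a local one is classical \cite{Bender}.

\medskip\noindent\textbf{Lemma 1.} \textit{Consider a sequence of values of $X$, $A$, $\mu$ and $V>0$. Suppose that, for every real $\lambda$,}
\begin{equation}\label{mgf}
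e^{\lambda A/\sqrt V}\,\frac{Z(\mu+\lambda/\sqrt V)}{Z(\mu)}\to e^{\lambda^2/2}.
\end{equation}
\textit{Then $\mathcal P(X,A)\sim e^{\mu A}Z(\mu)/\sqrt{2\pi V}$.}

\smallskip\noindent\textit{Proof.} Put $A'=A+u\sqrt V$. The function $f(u)=\sqrt V\,e^{-\mu A'}\mathcal P(X,A')/Z(\mu)$ is a log-concave probability density. Its two-sided Laplace transform is the left side of Eq.~\eqref{mgf}. By the continuity theorem for moment generating functions \cite{Curtiss}, $f$ converges in distribution to the standard Gaussian. Log-concave densities that converge in distribution to a continuous density converge to it uniformly (Proposition 2 of Ref.~\cite{CS}). Hence $f(0)\to(2\pi)^{-1/2}$. $\square$
\medskip

Below, uniform statements are proved by checking them along an arbitrary sequence of parameters, passing to subsequences when convenient.

\section{The propagator of one arm}\label{B}

In this Appendix $t$ is the duration of one arm, and the index $i$ is dropped.

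\subsection{Bounds from straight barriers}

Let $\beta(s)$ be a Brownian bridge from $0$ to $0$ on $[0,t]$. Let $x_c(s)=vs+\mu s^2/2$ with $v=X/t-\mu t/2$, so that $x_c(t)=X$. We will repeatedly use the fact that a Brownian bridge of duration $h$ between heights $a,a'>0$ stays positive with probability $1-e^{-2aa'/h}$.

The covariance of $\beta(s)$ with $\int_0^t\beta$ is $s(t-s)/2$, and the variance of $\int_0^t\beta$ is $t^3/12$. The weight $e^{-\mu\int x}$ therefore shifts a Brownian bridge by $-\mu s(t-s)/2$. Apply this Cameron--Martin shift to the bridge from $\epsilon$ to $X$, divide by $1-e^{-2\epsilon X/t}$ and let $\epsilon\to0$. Equation~\eqref{Kdef} becomes
\begin{equation}\label{KB}
K=\frac{e^{-W}}{\sqrt{2\pi t}}\,B,\qquad W(X,t;\mu)=\frac{X^2}{2t}+\frac{\mu Xt}{2}-\frac{\mu^2t^3}{24},
\end{equation}
where
\begin{equation}\label{Bdef}
B=\lim_{\epsilon\to0}\frac1{2\epsilon}\,\text{Prob}\left[\epsilon(1-s/t)+x_c(s)+\beta(s)>0\ \text{for all }0\le s\le t\right].
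\end{equation}
At fixed $\mu$ and $t$, $B$ is non-negative and non-decreasing in $v$. The estimate $B\approx v$ is the tangent approximation of first-passage theory \cite{Lerche}. We need the following uniform version of it.

\medskip\noindent\textbf{Lemma 2.} \textit{(a) If $\mu>0$ and $v\ge0$, then $v\le B\le v+\ell$. (b) If $t$ is fixed, $\mu\le0$ and $v\to\infty$, then $B\sim v(1-e^{-2Xv})$, uniformly in $X>0$.}

\smallskip\noindent\textit{Proof.} (a) Since $x_c(s)\ge vs$, the probability in Eq.~\eqref{Bdef} is at least $1-e^{-2\epsilon v}$, so $B\ge v$. For the upper bound put $h=\min(t,\mu^{-2/3})$. Require positivity only on $[0,h]$, and replace the convex function $x_c$ there by its chord. Conditioning on $\beta(h)$, and writing $u_+=\max(u,0)$, we obtain
\[
B\le\frac{\av{[x_c(h)+\beta(h)]_+}}{h}\le v+\frac{\mu h}{2}+\frac{\av{\beta(h)_+}}{h}.
\]
The last term vanishes if $h=t$. Otherwise it is at most $(2\pi h)^{-1/2}=\mu^{1/3}/\sqrt{2\pi}$. Hence $B\le v+\mu^{1/3}\le v+\ell$.

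(b) Now $x_c$ is concave, so it lies below its tangents at $s=0$ and $s=t$. They meet at time $t/2$, at height $vt/2$. Replace $x_c$ by these tangents, condition on $\beta(t/2)$, and put $\kappa=\max[1,\,1+2\beta(t/2)/(vt)]$. Since $1-e^{-\kappa u}\le\kappa(1-e^{-u})$ for $\kappa\ge1$ and $u\ge0$,
\[
B\le\av{\kappa v\left(1-e^{-2\kappa Xv}\right)}\le v\left(1-e^{-2Xv}\right)\av{\kappa^2},\qquad \av{\kappa^2}\to1.
\]
For the lower bound fix $0<\delta<1/2$ and put $h=\delta t$. As $X>0$, we have $x_c(s)\ge vs(1-s/t)$, so $x_c\ge(1-\delta)vh$ on $[h,t-h]$. With probability tending to $1$, $|\beta|\le\delta vh$ on this interval. The path is then at least $(1-2\delta)vh$ there. Given $\beta$ on $[h,t-h]$, the two end pieces are independent. Each is a Brownian bridge plus a non-negative function, again by concavity. They stay positive with probabilities at least $1-e^{-2(1-2\delta)\epsilon v}$ and $1-e^{-2(1-2\delta)Xv}$. Therefore
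\[
B\ge[1-o(1)]\,(1-2\delta)^2\,v\left(1-e^{-2Xv}\right),
\]
and we let $\delta\to0$. $\square$

\subsection{Estimates from the Airy representation}

Let $\mu>0$, and put $y=\ell X$ and $\theta=\ell^2t/2$. The function $K$ is the first-passage density to the origin of a Brownian particle that starts at $X$ and is killed at rate $\mu x$. By the Feynman--Kac formula, its Laplace transform in time, with variable $\ell^2u/2$, is $\Ai(y+u)/\Ai(u)$. Inversion gives the known formulas \cite{Groeneboom,Salminen,JLM}
\begin{equation}\label{k}
K=\frac{\ell^2}{2}\,k(y,\theta),\qquad
k(y,\theta)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{u\theta}\,\frac{\Ai(y+u)}{\Ai(u)}\,du
=\sum_{j\ge1}\frac{\Ai(y-\alpha_j)}{\Ai'(-\alpha_j)}\,e^{-\alpha_j\theta}.
\end{equation}
We use the expansion $\Ai(u)\sim e^{-(2/3)u^{3/2}}/(2\sqrt\pi\,u^{1/4})$, valid for $|\arg u|\le\pi-\delta$ \cite{DLMF}. It shows that, in any vertical strip and for fixed $y>0$, as $|w|\to\infty$ with $w=\text{Im}\,u$, the ratio $\Ai(y+u)/\Ai(u)$ is $O(e^{-y\sqrt{|w|/2}})$. It also shows that $1/\Ai(u)$ decays faster than any exponential there. Thus the contours below may be shifted, and $\Phi$ is entire.

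The Hadamard product for $\Ai$ gives, for real $x>-\alpha$ and real $w$,
\begin{equation}\label{mono}
\frac{|\Ai(x+iw)|}{\Ai(x)}=\prod_{j\ge1}\left[1+\frac{w^2}{(x+\alpha_j)^2}\right]^{1/2}.
\end{equation}
This ratio is \emph{non-increasing in $x$}, which is the source of the uniformity in the next lemma.

\medskip\noindent\textbf{Lemma 3.} \textit{(a) As $y\to\infty$, $k(y,\theta)/\Ai(y)-\Phi(\theta-\sqrt y)\to0$, uniformly in $\theta>0$. (b) As $\theta-\sqrt y\to\infty$, $k(y,\theta)\sim e^{-\alpha\theta}\Ai(y-\alpha)/\Ai'(-\alpha)$, uniformly in $y>0$.}

\smallskip\noindent\textit{Proof.} (a) Write
\[
\frac{k(y,\theta)}{\Ai(y)}=\frac1{2\pi}\int_{-\infty}^\infty\frac{e^{iw(\theta-\sqrt y)}}{\Ai(iw)}
\left[e^{iw\sqrt y}\,\frac{\Ai(y+iw)}{\Ai(y)}\right]dw.
\]
The bracket does not depend on $\theta$, and it tends to $1$ for every $w$. For $y\ge1$, Eq.~\eqref{mono} bounds its modulus by $|\Ai(1+iw)|/\Ai(1)$, which is integrable against $dw/|\Ai(iw)|$. Dominated convergence proves the claim.

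(b) First let $y\ge\alpha_2$. Fix $\gamma\in(\alpha,\alpha_2)$ and move the contour to $\text{Re}\,u=-\gamma$. The pole at $u=-\alpha$ gives the claimed term. By Eq.~\eqref{mono}, the remaining integral is at most
\[
e^{-\gamma\theta}\Ai(y-\gamma)\int_{-\infty}^\infty\frac{|\Ai(\alpha_2-\gamma+iw)|}{\Ai(\alpha_2-\gamma)\,|\Ai(-\gamma+iw)|}\,\frac{dw}{2\pi}
=Ce^{-\gamma\theta}\Ai(y-\gamma).
\]
Since $\Ai(y-\gamma)/\Ai(y-\alpha)\le C'e^{(\gamma-\alpha)\sqrt y}$, the relative error is $O\big(e^{-(\gamma-\alpha)(\theta-\sqrt y)}\big)$.

For $y<\alpha_2$ use the series in Eq.~\eqref{k}. The function $f_j(y)=\Ai(y-\alpha_j)/\Ai'(-\alpha_j)$ solves $f_j''=(y-\alpha_j)f_j$ with $f_j(0)=0$ and $f_j'(0)=1$. For $j\ge2$, comparison with $f''=\alpha_jf$ gives $|f_j(y)|\le ye^{y\sqrt{\alpha_j}}$. These terms therefore add up to $O(ye^{-\alpha_2\theta})$. On the other hand, $f_1(y)/y$ is bounded away from zero on $(0,\alpha_2]$. $\square$

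\subsection{The crossover function and a uniform formula}

In the variables $y$ and $\theta$,
\[
\frac v\ell=\frac{y-\theta^2}{2\theta},\qquad
W-\frac23y^{3/2}=\frac{(\sqrt y-\theta)^3(3\sqrt y+\theta)}{12\,\theta},\qquad
\frac B\ell=\sqrt{\pi\theta}\,e^Wk(y,\theta).
\]
Let $\theta\to\infty$ with $v/\ell$ bounded. Then $\sqrt y-\theta=v/\ell+o(1)$ and $W-\frac23y^{3/2}=(v/\ell)^3/3+o(1)$. Lemma 3(a) gives
\begin{equation}\label{BF}
B/\ell=F(v/\ell)+o(1).
\end{equation}
Taking $t\to\infty$ at fixed $\mu$ and $v$, we see that $F$ inherits the properties of $B$. It is non-negative and non-decreasing, and $\sigma\le F(\sigma)\le\sigma+1$ for $\sigma\ge0$. If $F$ had a real zero it would vanish on a half-line, which is impossible for a nonzero entire function. Thus $F>0$. Moving the contour in $\Phi$ past the first pole gives $\Phi(\zeta)\sim e^{-\alpha\zeta}/\Ai'(-\alpha)$ as $\zeta\to+\infty$.

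This establishes Eq.~\eqref{Fasym}; these properties of $F$ go back to Ref.~\cite{Groeneboom}. It also shows that $\ln\Psi$ is uniformly continuous on the real line. Indeed, it is continuous, and it differs by $o(1)$ from $\ln\sigma$ at $+\infty$ and from a linear function at $-\infty$.

\medskip\noindent\textbf{Lemma 4.} \textit{Fix $t$. Define $\tau$ and $b$ from $X$ and $\mu$ as in the main text, and put $W_*=W(X,\tau;\mu)$. Then}
\begin{equation}\label{uniform}
K\sim\frac{b\,e^{-W_*}}{\sqrt{2\pi\tau}}
\end{equation}
\textit{as $v\to\infty$, uniformly over $\mu\le0$, and as $X\to\infty$, uniformly over $\mu>0$.}

\smallskip\noindent\textit{Proof.} The first case is Lemma 2(b). In the second case we may assume that $\sigma$ has a fixed sign and a finite or infinite limit. If $\sigma\to+\infty$, Lemma 2(a) gives $B\sim v\sim\ell F(\sigma)$. Otherwise $\mu\to\infty$, because bounded $\mu$ and $X\to\infty$ would force $\sigma\to+\infty$. Hence $y,\theta\to\infty$. If $\sigma\ge0$ is bounded, use Eq.~\eqref{BF}.

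If $\sigma<0$, then $\tau=2\sqrt y/\ell^2$, $W_*=\frac23y^{3/2}$ and $\sigma=\sqrt y-\theta$. The right side of Eq.~\eqref{uniform} is then asymptotic to $(\ell^2/2)\Ai(y)\Phi(-\sigma)$. For bounded $\sigma$ this is asymptotic to $K$ by Lemma 3(a) and the positivity of $\Phi$. For $\sigma\to-\infty$ the same follows from Lemma 3(b) and $\Ai(y-\alpha)\sim e^{\alpha\sqrt y}\Ai(y)$. $\square$

\section{Large areas and the phase transitions}\label{C}

Here we prove Theorem 1. At fixed $X$, let $U(\mu)$ be the sum of $W_*$ over the two arms. We have $\partial W/\partial t=-v^2/2$ and $\partial^2W/\partial t\,\partial\mu=vt/2$. Both vanish at the flight time of a shadowed arm. Hence $U$ is twice continuously differentiable, with
\begin{equation}
U'(\mu)=\sum_i\left(\frac{X\tau_i}{2}-\frac{\mu\tau_i^3}{12}\right),\qquad
U''(\mu)=-\frac{\tau_1^3+\tau_2^3}{12}.
\end{equation}
The function $U'$ decreases strictly from $+\infty$ to $0$. Let $\mu$ be the root of $U'(\mu)=A$, which is the first of Eqs.~\eqref{AS}. Then $U(\mu)-\mu A=S$. Put $V=-U''(\mu)$.

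The quantities $\mu/A$ and $\tau_i$ depend on $X$ and $A$ only through $z$, and they are continuous in $z$. Moreover, $\tau_i\ge\min[t_1,3/(2z_{\max})]$. Thus $V$ is bounded away from zero, and $\mu'=\mu+\lambda/\sqrt V$ differs from $\mu$ by $O(1)$ at fixed $\lambda$. We claim that Lemma 4 applies between $\mu$ and $\mu'$, and that $b_i$ and $\tau_i$ change there only by factors tending to $1$. There are two cases.

\emph{Case $z\le5/2$.} The polynomial $6t_i^2-(3t_i-1)z$ is positive for $t_i>0$ and $0\le z<8/3$. By Eq.~\eqref{sub}, both arms are lit and $v_i\ge cA$ for some $c>0$. A bounded shift of $\mu$ leaves $\tau_i=t_i$ and changes $v_i$ by $O(1)$. If the shifted multiplier is positive, then $X\ge2A-O(1)\to\infty$, and $\sigma_i\to+\infty$ because $\ell=O(A^{1/3})$. So Lemma 4 applies for either sign of the multiplier, and in both cases $b_i\sim v_i(1-e^{-2Xv_i})$. The logarithmic derivative of this expression with respect to $\ln v_i$ lies between $1$ and $2$, and the claim follows.

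\emph{Case $5/2\le z\le z_{\max}$.} Since $U'(0)=X/2$, the multiplier is positive for $z>2$. Thus $\mu/A$ stays in a compact subset of $(0,\infty)$, and $X\to\infty$. On such a set $\tau_i$ and $A^{-2/3}\sigma_i$ are Lipschitz functions of $\mu/A$, uniformly in $z$. A bounded shift of $\mu$ therefore changes $\tau_i$ by $O(A^{-1})$, $\sigma_i$ by $O(A^{-1/3})$, and $\ell$ by a factor $1+O(A^{-1})$. The uniform continuity of $\ln\Psi$ gives the claim.

Equations~\eqref{Z} and \eqref{uniform} now give $Z(\mu')/Z(\mu)\sim e^{U(\mu)-U(\mu')}$. Also $U''=-V+o(1)$ between $\mu$ and $\mu'$, so
\[
U(\mu')-U(\mu)=\frac{\lambda A}{\sqrt V}-\frac{\lambda^2}{2}+o(1).
\]
This is the hypothesis of Lemma 1, which yields
\begin{equation}
\mathcal P(X,A)\sim\frac{b_1b_2\,e^{-S}}{\pi\sqrt{\tau_1\tau_2V}}.
\end{equation}
Dividing by the large-area tail \eqref{tails} gives Eq.~\eqref{thm1}.

For the second part of the theorem, redefine $U$ by using $W(X,t_i;\mu)$ in place of $W_*$ for each arm that changes type. The new root $\mu$ is the analytic continuation of Eq.~\eqref{sub} through $z_1$, or of Eq.~\eqref{inter} through $z_2$. For such an arm, $v_i/A$ is a smooth function of $z$ that vanishes at the transition, and $\ell$ is of order $A^{1/3}$. Hence $v_i/\ell$ is bounded in the window. By Eqs.~\eqref{KB} and \eqref{BF},
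\[
K(X,t_i;\mu)\sim(2\pi t_i)^{-1/2}e^{-W}\,\ell F(v_i/\ell)
\]
for both signs of $v_i$. A bounded shift of $\mu$ changes $v_i/\ell$ by $O(A^{-1/3})$, so the argument above applies unchanged. $\square$

The scaling variables quoted in the main text are obtained as follows. Near $z_1$, Eq.~\eqref{sub} gives $v_2=(3t_2-1)A(z_1-z)/(t_2m)$ and $\ell^3\sim24A/(3t_2-1)$. This leads to Eq.~\eqref{crit1}. At $t=1/2$ these formulas apply to both arms, which gives Eq.~\eqref{crit}. Near $z_2$ we have $v_1=X(1/t_1-t_1/\tau_2^2)$, and Eq.~\eqref{inter} gives $d(1/z)/d\tau_2=2/3$ at $\tau_2=t_1$. Hence $v_1\sim2A(z_2-z)/t_1$ and $\ell^3\sim6A/t_1^3$, so that $v_1/\ell=(4/3)^{1/3}A^{2/3}(z_2-z)+o(1)$.

\section{Small areas and the far tail}\label{D}

Here we prove Theorem 2. With $\ell=(2\mu)^{1/3}$ and $y=\ell X$, define
\[
H(\mu)=\frac{\alpha\ell^2}{2}+\frac43y^{3/2},\qquad \Lambda(y)=\ln\Ai(y-\alpha)+\frac23y^{3/2}.
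\]
The equation $H'(\mu)=A$ is Eq.~\eqref{saddle}. At its root put
\[
V=-H''(\mu)=\frac{N}{\mu^2},\qquad N=\frac{\alpha\ell^2}{9}+\frac{y^{3/2}}{3}.
\]

We first check that both arms are deep in the shadow. Dropping either term on the right of Eq.~\eqref{saddle} gives
\[
\ell\ge\frac{2\alpha}{3A},\qquad \ell^{3/2}\ge\frac43\,zX^{1/2}.
\]
Thus $\ell\to\infty$ in both limits of the theorem, and so do $N$ and $\theta_i=\ell^2t_i/2$. The same two inequalities give
\[
\frac{\sqrt y}{\theta_i}=\frac{2X^{1/2}}{t_i\,\ell^{3/2}}\le\min\left(\frac{z_2}{z},\;Cz^{1/2}A^2\right),
\]
where $C$ depends only on $t$. In limit (i) this minimum is $O(A^{4/3})$, uniformly in $z$. In limit (ii) it is at most $1/(1+\delta)$. In both limits $\theta_i-\sqrt y\to\infty$.

The same is true at $\mu'=\mu+\lambda/\sqrt V=\mu(1+\lambda N^{-1/2})$. By Lemma 3(b) and Eq.~\eqref{Z}, at both $\mu$ and $\mu'$,
\begin{equation}\label{Zshadow}
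Z\sim\sqrt{\frac\pi2}\,\frac{\ell^4e^{2\Lambda(y)}}{\Ai'(-\alpha)^2}\,e^{-H}.
\end{equation}
We have $y\Lambda'(y)\to1$ as $y\to0$, and $y\Lambda'(y)\sim\alpha\sqrt y/2$ as $y\to\infty$. Therefore
\begin{equation}\label{Lam}
|y\Lambda'(y)|\le C(1+\sqrt y)\qquad\text{for all }y>0.
\end{equation}
Since $\sqrt y\le(3N)^{1/3}$, passing from $\mu$ to $\mu'$ changes $\Lambda$ by $O(N^{-1/6})$. It changes $\ell^4$ and $H''$ by factors $1+O(N^{-1/2})$. Taylor's formula for $H$ then gives Eq.~\eqref{mgf}. Lemma 1, with Eq.~\eqref{Zshadow} and $\mu=\ell^3/2$, gives Eq.~\eqref{thm2}. $\square$

To derive the consequences, put $\eta=\rho^3-\rho$. Equation~\eqref{rho} gives
\[
y^{3/2}=\frac{\alpha\ell_0^2}{2}\rho^3\eta,\qquad A\ell^3=\frac{2\alpha\ell_0^2}{3}\rho^6,\qquad \frac{\alpha\ell_0^2}{6}=\frac{2\alpha^3}{27A^2}.
\]
Substituting these into Eq.~\eqref{thm2} and dividing by the small-area tail \eqref{tails} yields Eq.~\eqref{small}. Writing $\Ai^2(y-\alpha)=e^{2\Lambda(y)-(4/3)y^{3/2}}$, we can recast it as
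\begin{equation}\label{logp}
\ln p_A=-\frac{2\alpha^3}{27A^2}\left(2\rho^6-\rho^4-1\right)+2\Lambda(y)
+\ln\left[\frac{\ell_0\rho^{12}}{\Ai'(-\alpha)^2}\sqrt{\frac{2}{3\rho^2-1}}\,\right]+o(1).
\end{equation}
For $X=\chi A^{-1/3}$, $\rho$ is fixed and $\Lambda(y)=O(A^{-2/3})$. This proves Eq.~\eqref{ldf}.

For $X=O(A^{1/3})$ we have $\eta=O(A)$ and $\rho=1+\eta/2-3\eta^2/8+O(\eta^3)$, so that
\[
2\rho^6-\rho^4-1=4\eta+3\eta^2+O(\eta^3).
\]
In Eq.~\eqref{logp} the term $4\eta$ contributes $-(4/3)(\ell_0X)^{3/2}$, the term $3\eta^2$ contributes $-4X^3/(3A)$, and the remainder contributes $O(A)$. By Eq.~\eqref{Lam}, $\Lambda(y)-\Lambda(\ell_0X)=O(A^{2/3})$. Collecting the terms gives Eq.~\eqref{FSrange}.

\end{document}
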